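\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the optimal rate for regression under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\"orfi and Kroll stated that a $\beta$-H\"older regression function of $d$ variables can be estimated from locally differentially private data at the rate $n^{-\beta/(\beta+d)}$, for every bounded design. Their estimate is inconsistent, so their theorem is false as written. We prove the rate for a different partitioning estimate, which passes to a larger cell whenever a cell has too little mass. The proof consists of a pointwise inequality, a variance computation and a geometric series. The privacy mechanism is non-interactive unless $\beta=d=1$. In that case a second round gives the stated rate, and we show that no non-interactive mechanism attains it.
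\end{abstract}

\section{Introduction}

Consider a random vector $(X,Y)\in\R^d\times\R$ with $\|X\|\le r$ and $|Y|\le T$. Write $\mu$ for the law of $X$, and suppose that the regression function $m(x)=\E[Y\mid X=x]$ satisfies
\begin{equation}\label{eq:holder}
|m(x)-m(x')|\le C\|x-x'\|^\beta,\qquad x,x'\in\R^d,
\end{equation}
for some $0<\beta\le1$. Nothing else is assumed about $\mu$. The risk of an estimate $\widehat m$ is
\[
R(\widehat m)=\E\int(m(x)-\widehat m(x))^2\,\mu(\dd x).
\]
Given $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, averaging the responses over cubes of side $h$ gives a risk of order at most $1/(nh^d)+h^{2\beta}$; see \citet[Chapter~4]{GKKW}.

Under $\alpha$-local differential privacy (LDP), the statistician sees only a randomized report from each individual. \citet{BGW} constructed a partitioning estimate for this setting. Their rate of convergence requires every cell of positive mass to have mass at least of order $h^d$, the \emph{strong density assumption}. The main result of \citet{GK}, their Theorem~3.1, asserts that a regularized version of this estimate has risk of order at most
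\begin{equation}\label{eq:rate}
\rho_n=\Bigl(n^{-\frac{2\beta}{2\beta+d}}\vee(n\alpha^2)^{-\frac{\beta}{\beta+d}}\Bigr)\wedge1
\end{equation}
without that assumption. (All our references to that paper are to its arXiv text.)

The purpose of this note is to give a short proof of the rate \eqref{eq:rate}. The literal statement cannot be proved, because the regularized estimate is inconsistent already when $X$ and $Y$ are constant (Section~\ref{sec:rate}). We therefore change the procedure. We keep the assumptions and the rate, for all $\beta$, $d$, $n$ and $\alpha$:
\begin{itemize}
\item If $\beta<d$, the rate is attained by a non-interactive Laplace mechanism. If $2\beta<d$, the privatized data of Gy\"orfi and Kroll can be used unchanged.
\item In the one remaining case, $\beta=d=1$, it is attained in two rounds. For $\alpha\le1$, the best non-interactive rate is slower by exactly the factor $\sqrt{\log(n\alpha^2)}$.
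\end{itemize}
The main proof takes about a page. It uses no exponential inequality, no auxiliary estimate and no result on non-private regression. We know of no earlier valid proof of \eqref{eq:rate} for arbitrary designs.

The ingredients have precedents. The noisy cell statistics and the thresholded ratio come from \citet{BGW}. \citet{MY} pass from a cell to its ancestors when pruning locally private classification trees. Resolutions determined by the local design mass are familiar without privacy; see, for instance, \citet{SZ}. Privacy budgets that vary geometrically along a tree appear in \citet{CPSSY}, level-dependent Laplace noise in the local model in \citet{BDKS}, and reports on a random level in \citet{CKS}. In private distribution estimation, logarithmic factors arise when the smoothness of the test functions equals the dimension \citep{ACLS,LCH}. The latter paper traces them to an information budget shared by all scales, which is also the idea of our lower bound. There interaction does not remove the logarithm, whereas here it does. \citet{BRS} found a gain from interaction for quadratic functionals.

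Section~\ref{sec:privacy} describes the mechanisms and Section~\ref{sec:rate} the estimate and its risk. Section~\ref{sec:lower} contains the lower bound for $\beta=d=1$. The theorems are proved in Section~\ref{sec:proofs}.

\section{Anonymization of the raw data}\label{sec:privacy}

Let $\alpha>0$. In a \emph{non-interactive} mechanism, individual $i$ draws a report from a kernel $Q_i(\cdot\mid X_i,Y_i)$, independently of the others. The mechanism is $\alpha$-LDP if
\[
Q_i(\cdot\mid x,y)\le e^\alpha Q_i(\cdot\mid x',y')\qquad\text{for all }i,\ (x,y),\ (x',y').
\]
In a \emph{sequentially interactive} mechanism, $Q_i$ may also depend on the earlier reports, and the inequality must hold for each of their values.

After rescaling, we assume that $X\in[0,1)^d$ and $|Y|\le1$. Let $[y]_1$ denote the truncation of $y$ to $[-1,1]$. Replacing $m$ by $[m]_1$, we may assume $|m|\le1$ everywhere. Fix $h=2^{-K}$ with an integer $K\ge0$. Let $\T$ be the family of half-open dyadic cubes $A\subseteq[0,1)^d$ with side $\ell_A\in\{h,2h,4h,\dots,1\}$. We call them \emph{cells}. There are $(2^jh)^{-d}$ cells of side $2^jh$, and at most $2h^{-d}$ in all.

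Individual $i$ reports
\begin{equation}\label{eq:mech}
Z_{iA}=[Y_i]_1\I_{\{X_i\in A\}}+\sigma_A\epsilon_{iA},\qquad
W_{iA}=\I_{\{X_i\in A\}}+\sigma_A\zeta_{iA},\qquad A\in\T,
\end{equation}
where the $\epsilon_{iA}$ and $\zeta_{iA}$ are independent, with the unit-variance Laplace density $e^{-\sqrt2|u|}/\sqrt2$. Replacing a datum $(x,y)$ by $(x',y')$ changes the log-density of the report by at most $2\sqrt2\sum_A(\I_{\{x\in A\}}+\I_{\{x'\in A\}})/\sigma_A$. Hence \eqref{eq:mech} is $\alpha$-LDP whenever
\begin{equation}\label{eq:budget}
\sigma_A=\frac{\sqrt{32}}{\alpha w_A},\qquad\text{where }w_A>0\text{ and }\sum_{A\ni x}w_A\le1\text{ for every }x.
\end{equation}
The same is true if only a subfamily of the cells is reported and the sum runs over that subfamily.

The averages $\widetilde\nu(A)=\frac1n\sum_iZ_{iA}$ and $\widetilde\mu(A)=\frac1n\sum_iW_{iA}$ are unbiased for $\nu(A)=\int_Am\,\dd\mu$ and $\mu(A)$. Each has variance at most $(\mu(A)+\sigma_A^2)/n$. So the error
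\[
e_A=|\widetilde\nu(A)-\nu(A)|+|\widetilde\mu(A)-\mu(A)|
\]
satisfies
\begin{equation}\label{eq:var}
\E e_A^2\le\frac{4(\mu(A)+\sigma_A^2)}{n}.
\end{equation}

Here are two non-interactive $\alpha$-LDP mechanisms for which \eqref{eq:var} holds with
\begin{equation}\label{eq:gamma}
\sigma_A=\sigma\,(\ell_A/h)^\gamma.
\end{equation}
\begin{itemize}
\item The \emph{multiscale mechanism} takes any $\gamma>0$ and $w_A=(1-2^{-\gamma})(h/\ell_A)^\gamma$. Then $\sigma=\sqrt{32}/(\alpha(1-2^{-\gamma}))$.
\item The \emph{single-scale mechanism} reports only the cells of side $h$, with $w_A=1$. For a larger cell, the statistician defines $\widetilde\nu(A)$ and $\widetilde\mu(A)$ by summation. The noise variances add, so $\gamma=d/2$ and $\sigma=\sqrt{32}/\alpha$.
\end{itemize}

\begin{remark}
The second mechanism is that of \citet{BGW} and \citet{GK}. They use a grid of arbitrary mesh $h$ and report on the cubes that meet the ball of radius $r$. For $h\le r$, these lie in a block of $2^{Kd}$ grid cubes whose side is between $2r$ and $8r$. Take this block as the unit cube and set the missing reports to zero. Then \eqref{eq:var} still holds, so our normalization covers their data.
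\end{remark}

\section{Rate of convergence}\label{sec:rate}

On a cell $A$ of side $h$, \citet{BGW} estimate $m$ by $\widetilde\nu(A)/\widetilde\mu(A)$ if $\widetilde\mu(A)$ reaches a threshold, and by zero otherwise. With $N$ the number of reported cells, \citet{GK} use instead
\begin{equation}\label{eq:GK}
\frac{\widetilde\nu(A)}{\frac34\widetilde\mu(A)+\frac1{4N}}
\end{equation}
if the denominator is at least $1/(8N)$, and zero otherwise. They then truncate to $[-T,T]$.

This estimate is inconsistent. Take $T=1$, $X=0$ and $Y=1/2$, fix $\alpha$, and let $n\to\infty$ and $h\to0$. On the cell containing $0$ we have $\widetilde\nu(A)\to1/2$ and $\widetilde\mu(A)\to1$ in probability, while $N\to\infty$. Thus \eqref{eq:GK} tends to $2/3$, and the risk of the truncated estimate tends to $1/36$. The step that fails in Section~5.1 of their paper is the risk bound for the auxiliary estimate $m_n'$, which omits the bias caused by changing the denominator.

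We leave the ratio alone and change what happens below the threshold. Given thresholds $t_A>0$, call a cell \emph{accepted} if $\widetilde\mu(A)\ge t_A$, and \emph{rejected} otherwise. Put
\begin{equation}\label{eq:est}
\widehat m_n(x)=\left[\frac{\widetilde\nu(A)}{\widetilde\mu(A)}\right]_1,\qquad A\text{ the smallest accepted cell containing }x,
\end{equation}
and $\widehat m_n(x)=0$ if there is no such cell.

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:holder}, and let \eqref{eq:var} and \eqref{eq:gamma} hold with $\gamma<d-\beta$. Choose $t_A=h^d(\ell_A/h)^{\gamma-\beta}$. Then
\begin{equation}\label{eq:bound}
R(\widehat m_n)\lesssim\frac1{nh^d}+h^{2\beta}+\frac{\sigma^2}{nh^{2d}}.
\end{equation}
In particular, if $h$ is the smallest power of two with $h^{2\beta}\ge\rho_n$, then
\[
R(\widehat m_n)\lesssim\rho_n
\]
for the multiscale mechanism with $\gamma=(d-\beta)/2$ whenever $\beta<d$, and for the single-scale mechanism whenever $2\beta<d$.
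\end{theorem}

The constants depend only on $C$, $d$, $\beta$, $\gamma$ and, in the original units, on $r$ and $T$. For the multiscale mechanism with $\gamma=(d-\beta)/2$ and $d\ge2$, they are bounded uniformly in $\beta$. Neither the mechanism nor the estimate uses $C$ or $\mu$.

The case left out is covered by the same estimate, with other inputs $\widetilde\nu$ and $\widetilde\mu$.

\begin{theorem}\label{thm:end}
Assume \eqref{eq:holder} with $\beta=d=1$, and choose $t_A=h^2/\ell_A$.
\begin{enumerate}
\item[(i)] If $\alpha\le1$ and $n\alpha^2\ge2$, there are $h$ and a non-interactive $\alpha$-LDP mechanism for which $R(\widehat m_n)\lesssim\sqrt{\log(n\alpha^2)/(n\alpha^2)}$.
\item[(ii)] For all $n$ and $\alpha$, there are $h$ and a sequentially interactive $\alpha$-LDP mechanism with two rounds for which $R(\widehat m_n)\lesssim\rho_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The thresholds have a simple meaning. Privacy noise perturbs the ratio on $A$ by about $\sigma_A/(\sqrt n\,\mu(A))$, and the bias is about $\ell_A^\beta$. The two agree when $\mu(A)\approx\sigma_A\ell_A^{-\beta}/\sqrt n$. This is the threshold of Theorem~\ref{thm:upper} when $h^{\beta+d}=\sigma/\sqrt n$.
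\end{remark}

\section{Lower bound}\label{sec:lower}

Theorem~4.1 of \citet{GK} gives the minimax lower bound $(n(e^\alpha-1)^2)^{-\beta/(\beta+d)}\wedge1$, up to a constant, for the uniform design and all sequentially interactive mechanisms. That result does not depend on their upper bound, and it shows that $\rho_n$ is optimal for $\alpha\le1$. Our proofs do not use it.

The next theorem shows that the second round in Theorem~\ref{thm:end}(ii) is necessary. Let $\mathcal P$ be the set of laws of $(X,Y)$ on $[0,1)\times\{-1,1\}$ whose regression function is $1$-Lipschitz.

\begin{theorem}\label{thm:lower}
Let $\alpha\le1$ and $n\alpha^2\ge2$. For every non-interactive $\alpha$-LDP mechanism and every estimate $\widehat m$ based on its reports,
\[
\sup_{\mathcal P}R(\widehat m)\ge c\,\sqrt{\frac{\log(n\alpha^2)}{n\alpha^2}},
\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{remark}
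For $d=1$ and $\beta>1/2$, the data of Gy\"orfi and Kroll do not allow the rate $\rho_n$ with any estimate. Fix $\alpha$ and take their mesh $h\asymp n^{-1/(2\beta+2)}$. With probability $1-\eta$ let $(X,Y)=(0,0)$. Otherwise let $X$ be uniform on $[1/2,1)$ and $Y=\pm1/2$, where the sign is the unknown parameter. Both regression functions $\pm\min(|x|,1/2)$ satisfy \eqref{eq:holder} with $C=1$.

Relative to the law of pure noise, the report of a datum in $A\times\{\pm1/2\}$ has a density $\Lambda_A^\pm\in[e^{-\alpha},e^\alpha]$ that depends only on the two coordinates indexed by $A$. The two unconditional densities of a report are at least $e^{-\alpha}$ and differ by $2h\eta\sum_A(\Lambda_A^+-\Lambda_A^-)$. Under pure noise this sum has $1/(2h)$ independent, bounded, centred terms. The $\chi^2$-divergence per report is therefore $O(\eta^2h)$. If $\eta$ is a small multiple of $(nh)^{-1/2}$, the two samples are within total variation distance $1/2$. Every estimate then has, for one of the signs, risk $\gtrsim\eta\asymp h^{\beta+1/2}$, which is of larger order than $\rho_n\asymp h^{2\beta}$.

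We do not decide whether the single-scale data suffice when $2\beta=d$. The multiscale mechanism covers that case.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper} (Upper bound)}

Put $u_A=e_A/(\mu(A)\vee t_A)$. We claim that, for any positive thresholds and any values of $\widetilde\nu$ and $\widetilde\mu$,
\begin{equation}\label{eq:point}
(\widehat m_n(x)-m(x))^2\lesssim h^{2\beta}+\sum_{A\ni x}\Bigl(u_A^2+\ell_A^{2\beta}\,\I_{\{\mu(A)<2t_A\}}\Bigr).
\end{equation}

\noindent\emph{Proof of \eqref{eq:point}.} Let $D=|\widehat m_n(x)-m(x)|\le2$, and suppose that \eqref{eq:est} uses the cell $A$ at $x$. Truncation does not increase the error. So, with $C'=Cd^{\beta/2}$,
\[
D\,\widetilde\mu(A)\le|\widetilde\nu(A)-m(x)\widetilde\mu(A)|\le|\nu(A)-m(x)\mu(A)|+e_A\le C'\ell_A^\beta\mu(A)+e_A.
\]
Since $A$ is accepted, $\mu(A)\vee t_A\le\widetilde\mu(A)+e_A$. Adding $De_A\le2e_A$ and dividing gives
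\[
D\le C'\ell_A^\beta+3u_A.
\]
If $\ell_A=h$, we are done. If not, the cell $B\ni x$ of side $\ell_A/2$ is rejected, and $D\le2C'\ell_B^\beta+3u_A$. If no cell containing $x$ is accepted, then $D\le1=\ell_B^\beta$ for the rejected cell $B=[0,1)^d$. Finally, a rejected cell $B$ either has $\mu(B)<2t_B$, or has $u_B=e_B/\mu(B)>1/2$, in which case $\ell_B^\beta\le2u_B$. This proves \eqref{eq:point}.

\medskip

Integrating \eqref{eq:point} and taking expectations, we obtain
\begin{equation}\label{eq:key}
R(\widehat m_n)\lesssim h^{2\beta}+\sum_{A\in\T}\left(\frac{\mu(A)\,\E e_A^2}{(\mu(A)\vee t_A)^2}+\ell_A^{2\beta}\mu(A)\,\I_{\{\mu(A)<2t_A\}}\right).
\end{equation}
By \eqref{eq:var}, the term of a cell of side $2^jh$ is at most four times
\[
\frac1n+\frac{\sigma_A^2}{nt_A}+\ell_A^{2\beta}t_A=\frac1n+2^{j(\beta+\gamma)}h^d\left(\frac{\sigma^2}{nh^{2d}}+h^{2\beta}\right).
\]
There are $2^{-jd}h^{-d}$ such cells, and $\beta+\gamma<d$. Summing the geometric series over $j$ gives \eqref{eq:bound}.

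For the last assertion, both mechanisms have $\sigma\asymp1/\alpha$ and, in the stated ranges, $\gamma<d-\beta$. If $\rho_n=1$, use $R(\widehat m_n)\le4$. Otherwise $h\ge n^{-1/(2\beta+d)}\vee(n\alpha^2)^{-1/(2\beta+2d)}$, so each term in \eqref{eq:bound} is $\lesssim h^{2\beta}\le4\rho_n$. \qed

\subsection{Proof of Theorem~\ref{thm:end} (The case $\beta=d=1$)}

The series over $j$ no longer decays, so we sum along chains of cells instead. Let $\phi(s)=\min(s,1/s)\le1$, with $\phi(0)=0$. Suppose that numbers $p_A\ge0$ satisfy $p_A\le p_B$ for $A\subseteq B$. Since $t_A=h^2/\ell_A$, the ratio $p_A/t_A$ at least halves from a cell to its child. Treat the ratios above and below $1$ separately and use $\sum_{j\ge0}2^{-j/4}\le7$. This gives
\begin{equation}\label{eq:chain}
\sum_{A\ni x}\phi(p_A/t_A)^{1/4}\le14,\qquad\sum_{A\in\T}\ell_A\,\phi(p_A/t_A)^{1/4}\le14,
\end{equation}
where the second inequality is the integral of the first over $x\in[0,1)$.

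Write $s_A=\mu(A)/t_A$. Then $\sum_A\ell_A\phi(s_A)\le14$ by \eqref{eq:chain}, and
\[
\frac{\mu(A)}{(\mu(A)\vee t_A)^2}=\frac{\ell_A\phi(s_A)}{h^2},\qquad
\ell_A^2\,\mu(A)\,\I_{\{s_A<2\}}\le4h^2\ell_A\phi(s_A).
\]
Hence, if $\E e_A^2\lesssim\mu(A)/n+v_A/(n\alpha^2)$ for some numbers $v_A$, then \eqref{eq:key} yields
\begin{equation}\label{eq:end}
R(\widehat m_n)\lesssim h^2+\frac1{nh}+\frac1{n\alpha^2h^2}\sum_{A\in\T}\ell_A\phi(s_A)\,v_A.
\end{equation}

\noindent\emph{Proof of (i).} Each individual picks one of the $K+1$ side lengths uniformly at random, announces it, and reports \eqref{eq:mech} for the cells of that side only, with $w_A=1$. This is $\alpha$-LDP by \eqref{eq:budget}. The statistician multiplies the reported values by $K+1$ and sets the others to zero. The averages remain unbiased and have variance at most $(K+1)(1+32/\alpha^2)/n$. So we may take $v_A=K+1$, and the sum in \eqref{eq:end} is at most $14(K+1)$. Choosing $h^4\asymp\log(n\alpha^2)/(n\alpha^2)$ gives $K+1\lesssim\log(n\alpha^2)$ and proves (i).

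\medskip

\noindent\emph{Proof of (ii).} We may assume $\rho_n<1$, so that $n\ge2$. Let $h$ be the smallest power of two with $h^2\ge\rho_n=n^{-2/3}\vee(n\alpha^2)^{-1/2}$. Split the individuals into two groups, each of size at least $n/3$. The first group uses \eqref{eq:mech} with the weights $\ell_A^{1/4}/7$. From its averages $\overline\mu(A)$ of the $W_{iA}$, compute
\[
p_A=\min_{B\supseteq A}\overline\mu(B)_+,\qquad w_A=\frac{\phi(p_A/t_A)^{1/4}+\ell_A^{1/4}}{21}.
\]
The second group uses \eqref{eq:mech} with the weights $w_A$. Both sets of weights satisfy \eqref{eq:budget}, the second by \eqref{eq:chain} and for every outcome of the first round. Compute $\widetilde\nu$ and $\widetilde\mu$ from the second group alone. Applying \eqref{eq:var} conditionally on the first round, we may take $v_A=\E w_A^{-2}$. By the choice of $h$, it suffices to show that the sum in \eqref{eq:end} is bounded.

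Let
\[
\delta_A=\sum_{B\supseteq A}\bigl(|\overline\mu(B)-\mu(B)|-\mu(B)/2\bigr)_+.
\]
The difference $\overline\mu(B)-\mu(B)$ is a sampling error $S$ plus Laplace noise. We have $\E S^2\le3\mu(B)/n$ and $(|S|-\mu(B)/2)_+\le S^2/(2\mu(B))$, with $S=0$ if $\mu(B)=0$. The noise has standard deviation $\lesssim\ell_B^{-1/4}/\sqrt{n\alpha^2}$. Therefore
\[
\E\delta_A\lesssim\sum_{B\supseteq A}\left(\frac1n+\frac{\ell_B^{-1/4}}{\sqrt{n\alpha^2}}\right)\lesssim h^2\ell_A^{-1/4}.
\]
Next, $\mu(B)\ge\mu(A)$ for $B\supseteq A$, so $\mu(A)/2-\delta_A\le p_A\le2\mu(A)+\delta_A$. Thus $p_A/t_A$ is within $\delta_A/t_A$ of some $s\in[s_A/2,2s_A]$. As $\phi$ is $1$-Lipschitz,
\[
\phi(s_A)\le2\phi(s)\le2\phi(p_A/t_A)+2\delta_A\ell_A/h^2.
\]
Divide by $w_A^2$, using $21w_A\ge\phi(p_A/t_A)^{1/4}$ for the first term and $21w_A\ge\ell_A^{1/4}$ for the second. With \eqref{eq:chain} we get
\[
\sum_A\ell_A\phi(s_A)v_A\lesssim\E\sum_A\ell_A\phi(p_A/t_A)^{1/2}+\sum_A\frac{\ell_A^{3/2}\,\E\delta_A}{h^2}\lesssim14+\sum_A\ell_A^{5/4}\le21.
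\]
This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:lower} (Lower bound)}

We find a scale about which the mechanism reveals little, and apply Assouad's method at that scale; see \citet{DJW} for this method under LDP. We use three standard facts \citep[Section~2.4]{Tsy}. The Kullback--Leibler divergence $\mathrm{KL}$ is additive over products, it is at most the $\chi^2$-divergence, and the total variation distance satisfies $V\le\sqrt{\mathrm{KL}/2}$.

Let $\psi$ vanish outside $[0,1]$ and interpolate linearly the values $0,\frac1{12},-\frac16,\frac1{12},0$ at $0,\frac14,\frac12,\frac34,1$. It is $1$-Lipschitz and orthogonal to affine functions, and $c_0=\int\psi^2\le1/36$. Let $\mathcal I_k$ be the partition of $[0,1)$ into intervals of length $4^{-k}$. For $A=[a,a+\ell)\in\mathcal I_k$, put $\psi_A(x)=\ell\,\psi((x-a)/\ell)$, so that $\|\psi_A\|^2=c_0\ell^3$ in $L^2[0,1]$. These functions are mutually orthogonal, also for different $k$, because $\psi_A$ is affine on every interval of a finer partition.

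\medskip

\noindent\emph{Choice of the scale.} Let $\pi_i=Q_i(\cdot\mid0,1)$. For $y=\pm1$, privacy implies that $Q_i(\dd z\mid x,y)\,\dd x$ has a density $q_i(z,x,y)\in[e^{-\alpha},e^\alpha]$ with respect to $\pi_i(\dd z)\,\dd x$. Put $g_{i,z}(x)=(q_i(z,x,1)-q_i(z,x,-1))/2$ and
\[
J_A=e^\alpha\sum_{i=1}^n\int\frac{\langle g_{i,z},\psi_A\rangle^2}{\|\psi_A\|^2}\,\pi_i(\dd z).
\]
Since $|g_{i,z}|\le\sinh\alpha$ and $\alpha\le1$, Bessel's inequality gives
\[
\sum_{k\ge0}\sum_{A\in\mathcal I_k}J_A\le ne^\alpha\sinh^2\alpha\le4n\alpha^2.
\]
Let $M=1+\lfloor\log_{512}(n\alpha^2)\rfloor$. For some $k<M$, the inner sum is at most $4n\alpha^2/M$. Fix this $k$ and put $\ell=4^{-k}$. At least $1/(2\ell)$ intervals $A\in\mathcal I_k$ satisfy $J_A\le8n\alpha^2\ell/M$. Call them \emph{good}.

\medskip

\noindent\emph{The hypotheses.} Set $\eta=\ell^{-2}\sqrt{M/(n\alpha^2)}$. Then $\eta\le1$, because $256^{M-1}M\le512^{M-1}\le n\alpha^2$. Let $X$ be uniform on $[0,1)$ with probability $\eta$, and $X=0$ otherwise. For $\theta\in\{0,1\}^{\mathcal I_k}$, let
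\[
m_\theta=\sum_{A\in\mathcal I_k}\theta_A\psi_A,\qquad\Prob_\theta(Y=\pm1\mid X=x)=\frac{1\pm m_\theta(x)}2.
\]
These laws belong to $\mathcal P$, and $m_\theta(0)=0$ for all $\theta$.

Suppose that $\theta$ and $\theta'$ differ only at a good interval $A$. The two $\pi_i$-densities of the $i$th report are at least $e^{-\alpha}$ and differ by $\pm\eta\langle g_{i,z},\psi_A\rangle$. The reports are independent, so their two joint laws satisfy
\[
\mathrm{KL}\le\eta^2\|\psi_A\|^2J_A\le8c_0\le\tfrac29,\qquad\text{and hence}\qquad V\le\tfrac13.
\]
For every function $f$ we have $\int_A(f-m_\theta)^2\dd x+\int_A(f-m_{\theta'})^2\dd x\ge\|\psi_A\|^2/2$. Integrating against the minimum of the two laws, which has mass $1-V$, gives
\[
\E_\theta\int_A(\widehat m-m_\theta)^2\dd x+\E_{\theta'}\int_A(\widehat m-m_{\theta'})^2\dd x\ge\frac{c_0\ell^3}3.
\]
Now average over $\theta$, sum over the good intervals, and use $\mu(\dd x)\ge\eta\,\dd x$ on $[0,1)$. The average risk is at least
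\[
\eta\cdot\frac1{2\ell}\cdot\frac{c_0\ell^3}6=\frac{c_0}{12}\sqrt{\frac M{n\alpha^2}}.
\]
Since $M\ge\log_{512}(n\alpha^2)$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem[Albert et al.(2026)]{ACLS}
M.~Albert, J.~Chevallier, B.~Laurent and O.~Sacko (2026). Minimax density estimation in the adversarial framework under local differential privacy. \emph{J. Mach. Learn. Res.} 27(69), 1--43.

\bibitem[Berrett et al.(2021)]{BGW}
T.~B. Berrett, L.~Gy\"orfi and H.~Walk (2021). Strongly universally consistent nonparametric regression and classification with privatised data. \emph{Electron. J. Stat.} 15, 2430--2453.

\bibitem[Butucea et al.(2020)]{BDKS}
C.~Butucea, A.~Dubois, M.~Kroll and A.~Saumard (2020). Local differential privacy: Elbow effect in optimal density estimation and adaptation over Besov ellipsoids. \emph{Bernoulli} 26, 1727--1764.

\bibitem[Butucea et al.(2023)]{BRS}
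C.~Butucea, A.~Rohde and L.~Steinberger (2023). Interactive versus non-interactive locally differentially private estimation: Two elbows for the quadratic functional. \emph{Ann. Statist.} 51. arXiv:2003.04773.

\bibitem[Cormode et al.(2019)]{CKS}
G.~Cormode, T.~Kulkarni and D.~Srivastava (2019). Answering range queries under local differential privacy. \emph{Proc. VLDB Endow.} 12.

\bibitem[Cormode et al.(2012)]{CPSSY}
G.~Cormode, C.~Procopiuc, D.~Srivastava, E.~Shen and T.~Yu (2012). Differentially private spatial decompositions. \emph{Proc. 28th IEEE International Conference on Data Engineering}.

\bibitem[Duchi et al.(2018)]{DJW}
J.~C. Duchi, M.~I. Jordan and M.~J. Wainwright (2018). Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.} 113, 182--201.

\bibitem[Gy\"orfi et al.(2002)]{GKKW}
L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak and H.~Walk (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

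\bibitem[Gy\"orfi and Kroll(2025)]{GK}
L.~Gy\"orfi and M.~Kroll (2025). On rate optimal private regression under local differential privacy. \emph{Statist. Sinica} 35, 613--627. arXiv:2206.00114.

\bibitem[Liu et al.(2026)]{LCH}
Y.~Liu, X.~Chang and Q.~Hu (2026). Sharp critical rates for locally private distribution estimation. arXiv:2611.01289.

\bibitem[Ma and Yang(2024)]{MY}
Y.~Ma and H.~Yang (2024). Optimal locally private nonparametric classification with public data. \emph{J. Mach. Learn. Res.} 25. arXiv:2311.11369.

\bibitem[Schmidt-Hieber and Zamolodtchikov(2022)]{SZ}
J.~Schmidt-Hieber and P.~Zamolodtchikov (2022). Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. arXiv:2204.05003.

\bibitem[Tsybakov(2009)]{Tsy}
A.~B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
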